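\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\Zp}{\bb Z_p}
\newcommand{\Fp}{\bb F_p}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defs}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{constr}[thm]{Construction}

\begin{document}

\title{Motivic homotopy types which do not lift to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

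\begin{abstract}
For every prime $p$ we construct a smooth rational Fano variety $X$
over $\Fp$, with a cell decomposition, whose $p$-adic Chow ring is
not the cohomology ring of any topological space. We deduce that no
smooth proper variety with the same crystalline cohomology ring and
Frobenius action as $X$ lifts to characteristic zero. In particular,
no smooth projective variety in the $\bb A^1$-homotopy type of $X$
lifts. On the other hand, $X$ has the same motive, the same \'etale
homotopy type and, after inverting $p$, the same framed motive as the
reduction of a smooth projective scheme over $\bb Z$.
\end{abstract}

\keywords{Motivic homotopy theory, framed motives, lifting to characteristic zero}
\subjclass[2020]{14F42, 14F30, 14G17, 55R35}

\maketitle

\tableofcontents

\section{Introduction}

The theory of framed motives of Garkusha and Panin~\cite{GP2}, which
rests on their strict homotopy invariance theorem~\cite{GP1}, computes
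the stable motivic homotopy type of a smooth variety. Over $\bb C$
this homotopy type can be compared with the space of complex points.
In characteristic $p$ the \'etale homotopy type replaces that space at
the primes $\ell\ne p$. At the prime $p$ itself the theory behaves
differently. Bachmann and Hopkins~\cite{BH} have recently shown that
the $p$-complete motivic stable stems are then given by the $E_2$-term
of the Adams--Novikov spectral sequence, so the differentials of
topology are absent. This suggests that some homotopy types which
cannot occur in topology do occur in characteristic $p$.

The aim of this paper is to show that this happens for smooth
projective varieties. It is already visible in the intersection
product, and it obstructs lifting to characteristic zero.

Say that a smooth proper variety $Y$ over a field $k$ of
characteristic $p$ {\it lifts\/} if there are a discrete valuation ring
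$O$ of characteristic zero, with residue field $\kappa\supset k$, and a
smooth proper $O$-scheme with closed fibre $Y_\kappa$. Arbitrary
ramification is allowed. We place $CH^i$ in degree $2i$.

\begin{thm}[Main]\label{main}
For every prime $p$ there is a smooth rational Fano variety $X$ over
$\Fp$, with a cell decomposition, which has the following properties.
\begin{itemize}
\item[(1)] There is no topological space $Z$ such that the graded
$\Zp$-algebra $H^*(Z;\Zp)$ is isomorphic to $CH^*(X)\otimes\Zp$.
\item[(2)] Let $Y$ be a smooth proper variety over an algebraically
closed field $k\supset\Fp$. If $H^*_{\crys}(Y)\cong H^*_{\crys}(X_k)$
as graded $W(k)$-algebras with Frobenius, then $Y$ does not lift.
\item[(3)] No smooth projective $k$-variety $Y$ which is
$\bb A^1$-weakly equivalent to $X_k$ lifts. It is enough to assume that
there is an isomorphism $\Sigma^\infty Y_+\cong\Sigma^\infty(X_k)_+$ in
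$SH(k)$ compatible with the diagonals.
\end{itemize}
\end{thm}

The variety $X$ is a projective bundle over a Grassmannian
(Construction~\ref{variety}). Its crystalline cohomology is torsion
free and spanned by algebraic cycles. It is universally homeomorphic to
a variety $X_0$ which lifts to $\bb Z$. So $X$ and $X_0$ have the same
\'etale homotopy type and, after inverting $p$, the same suspension
spectrum by Elmanto--Khan~\cite{EK}, hence the same framed motive (see
also Garkusha~\cite{G}). Their integral Voevodsky motives are
isomorphic as well. Thus {\it the obstruction is $p$-primary and
multiplicative}.

Varieties which do not lift go back to Serre~\cite{Se}. Frobenius
twists are a known source of such pathologies; see
Lauritzen--Rao~\cite{LR} and Achinger--Zdanowicz~\cite{AZ}. Van Dobben
de Bruyn~\cite{vD} found a variety which is not dominated by any
variety that lifts. The closest earlier result is that of Esnault,
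Srinivas and Stix~\cite{ESS}, who obtain a homotopical obstruction to
lifting from the \'etale fundamental group. That obstruction vanishes
for our $X$. The new point is therefore not that $X$ itself fails to
lift, but that its cohomology ring does. We know of no earlier example
with property~(1).

Three ideas in the proof come from earlier work. Lannes' functor is
used to produce a maximal torus, as in Dwyer--Miller--Wilkerson~\cite{DMW}.
The argument of Section~\ref{trivial} is adapted from Ishiguro's
proof~\cite{Ish} that unstable Adams operations of degree divisible by
$p$ do not exist when $p$ divides the order of the Weyl group. Finally,
Theorem~\ref{lifting} is a multiplicative variant of the Bloch--Kato
comparison for ordinary varieties~\cite{BK}.

The result has two limitations. We use the diagonal, and we do not
prove that the framed motive alone obstructs lifting. Also, the proof
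gives no bound on the dimension of $X$.

From now on {\it $p$ is a prime, and $n$ is a fixed prime with
$n>\max(p+1,5)$}.

\section{Two theorems}

In this section we define $X$, state two theorems and deduce
Theorem~\ref{main} from them.

\begin{notn}\label{rings}
Let $P=\Zp[x,c_1,\dots,c_n]$, graded by $\deg x=2$ and $\deg c_i=2i$.
For $a\geq1$ set
$$g=x^n+pc_1x^{n-1}+p^2c_2x^{n-2}+\dots+p^nc_n,\qquad A_a=P/(g^a),\qquad m=na.$$
Each graded piece of $A_a$ is a finite free $\Zp$-module, and
$A_a/p=\Fp[x,c_1,\dots,c_n]/(x^m)$.
\end{notn}

\begin{defs}
For a graded algebra $A$ write $A^{\leq d}=A/A^{>d}$. A space $Z$ {\it
realizes\/} a graded $\Zp$-algebra $A$ if $H^*(Z;\Zp)\cong A$. It
realizes $A$ {\it up to degree $d$\/} if
$H^*(Z;\Zp)^{\leq d}\cong A^{\leq d}$.
\end{defs}

\begin{thm}[Non-realizability]\label{nonreal}
For every sufficiently large $a$ there is an integer $d$ such that no
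space realizes $A_a$ up to degree $d$.
\end{thm}

No action of the Steenrod algebra is prescribed here. The ring
structure alone is obstructed.

\begin{thm}[Cohomology of a lifting]\label{lifting}
Let $Y$ be a smooth proper variety over an algebraically closed field
$k$ of characteristic $p$, and let $d\geq2$. Suppose there is an
isomorphism of graded $W(k)$-algebras
$$H^*_{\crys}(Y)^{\leq d+2}\cong A_a^{\leq d+2}\otimes_{\Zp}W(k)$$
under which Frobenius acts on $A_a^{2i}\otimes1$ by $p^i$. If $Y$
lifts, then a compact complex manifold realizes $A_a$ up to degree $d$.
\end{thm}

\begin{constr}\label{variety}
Let $\cc S$ be the tautological subbundle of rank $n$ on the
Grassmannian $\Gr(n,N)$ over $\Fp$, and let $\cc S^{(p)}$ be its
pull-back along Frobenius. Consider the bundles of lines
$$X=\bb P\bigl((\cc S^{(p)})^{\oplus a}\bigr),\qquad X_0=\bb P(\cc S^{\oplus a}).$$
Both are $\bb P^{m-1}$-bundles over $\Gr(n,N)$. So they are smooth,
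projective, rational and cellular, and their motives are the same sum
of Tate motives. The variety $X_0$ lifts to $\bb Z$. The relative
Frobenius $X_0\to X$ over $\Gr(n,N)$ is a universal homeomorphism.

The variety $X$ is closed in $\Gr(n,N)\times\bb P^{aN-1}$, and its
anticanonical bundle is the restriction of $\cc O(N-pa,m)$. Thus $X$ is
Fano for $N>pa$.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $a$ and $d\geq2$ as in Theorem~\ref{nonreal}, and take
$N>\max(pa,n+d+2)$. In codimensions at most $N-n$, the Chow ring of
$\Gr(n,N)$ is the polynomial ring on the classes $c_i=c_i(\cc S)$. By
the splitting principle, $c_i(\cc S^{(p)})=p^ic_i$. Put
$x=c_1(\cc O_X(1))$. The projective bundle theorem gives
$$(CH^*(X)\otimes\Zp)^{\leq d+2}\cong A_a^{\leq d+2}.$$
So (1) follows from Theorem~\ref{nonreal}.

For a smooth projective $k$-variety whose Chow motive is a sum of Tate
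motives, the cycle map $CH^*\otimes W(k)\to H^*_{\crys}$ is a ring
isomorphism, and Frobenius acts on $CH^i$ by $p^i$. This applies to
$X_k$. So (2) follows from Theorems~\ref{nonreal} and~\ref{lifting}.

In case (3) we get an isomorphism $M(Y)\cong M(X_k)$ of Voevodsky
motives compatible with the diagonals. It induces a ring isomorphism
$CH^*(Y)\cong CH^*(X_k)$. Chow motives form a full subcategory of
Voevodsky motives~\cite[20.1]{MVW}, so the Chow motive of $Y$ is a sum
of Tate motives. Hence $Y$ satisfies the hypothesis of (2).
\end{proof}

\begin{rem}
Some lower bound on $n$ is necessary. Suppose that $n<p$. Let
$(S^1)^n\rtimes S_n$ act on $\bb C^n$ by permutations and by the $p$-th
powers of the coordinate characters. Then the Borel construction on
$\bb P((\bb C^n)^{\oplus a})$ realizes $A_a$.
\end{rem}

\section{Notation and recollections}

A space is called $p$-complete if it is $\Fp$-complete in the sense
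of~\cite{BoK}. We write $H^*Y$ for $H^*(Y;\Fp)$. A graded vector space
has {\it finite type\/} if it is finite dimensional in each degree. If
$H^*Y$ has finite type and lies in even degrees, then $H^*(Y;\Zp)$ is
finite free in each degree and its reduction is $H^*Y$. Homotopy orbits
and homotopy fixed points are denoted by $Y_{h\pi}$ and $Y^{h\pi}$.

For an elementary abelian $p$-group $V$, let $T_V$ be Lannes'
functor~\cite{La}. It is exact on unstable modules, and it preserves
tensor products and pushouts of unstable algebras. There is a natural
map $R\to T_VR$, which is bijective if $R$ is finite dimensional. If
$G$ is a torus or an elementary abelian $p$-group, then
\begin{equation}\label{Tformula}
T_VH^*BG=\prod_{\Hom(V,G)}H^*BG.
\end{equation}
If $T_VR$ has finite type, then it is the product of connected algebras
$T_\varphi R$ indexed by the maps of unstable algebras
$\varphi:R\to H^*BV$.

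\begin{thm}[{Lannes~\cite[\S3]{La}; see also \cite{Mo}}]\label{lannes}
Let $Y$ be a connected $p$-complete space such that $H^*Y$ and
$T_VH^*Y$ have finite type.
\begin{itemize}
\item[(i)] Homotopy classes of maps $BV\to Y$ correspond bijectively to
maps of unstable algebras $\varphi:H^*Y\to H^*BV$.
\item[(ii)] If $T_\varphi H^*Y$ is zero in degree $1$, then the
component $\Map(BV,Y)_\varphi$ is simply connected and $p$-complete,
with cohomology $T_\varphi H^*Y$.
\item[(iii)] If $H^*Y\to T_\varphi H^*Y$ is bijective, then evaluation
$\Map(BV,Y)_\varphi\to Y$ is a weak equivalence.
\end{itemize}
\end{thm}

\begin{thm}[Miller~\cite{Mi}]\label{miller}
Let $F$ be a simply connected space with $H^*F$ finite dimensional, and
let $\pi$ be a finite $p$-group. Then evaluation $\Map(B\pi,F)\to F$ is
a weak equivalence.
\end{thm}

\begin{thm}[{Dwyer--Wilkerson~\cite[\S\S8--9]{DW}}]\label{torus}
Let $B$ be a simply connected $p$-complete space with $H^*\Omega B$
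finite dimensional. Then there are a torus $T$, a map
$BT^\wedge_p\to B$ and a finite group $\Sigma$ acting faithfully on
$L=H^2(BT;\Zp)$ with the following properties:
\begin{itemize}
\item[(i)] $H^*(B;\Zp)\to\Sym(L)$ lands in $\Sym(L)^\Sigma$ and is
rationally an isomorphism onto it;
\item[(ii)] $H^*BT$ is a finite $H^*B$-module.
\end{itemize}
\end{thm}

\section{Reducing Theorem~\ref{nonreal} to Proposition~\ref{key}}

\begin{lem}\label{compact}
Let $A$ be a graded $\Zp$-algebra which lies in even degrees, is finite
free in each degree and has $A^0=\Zp$. Suppose that for $d$ in an
infinite set $I\subset\bb N$ a space $Z_d$ realizes $A$ up to degree
$d$. Then a simply connected $p$-complete space $Z$ realizes $A$.
Moreover, $Z$ can be chosen so that for every $e$ the Steenrod
operations on $(A/p)^{\leq e}$ given by $Z$ agree with those given by
$Z_d$ for infinitely many $d\in I$.
\end{lem}

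\begin{proof}
Choose a non-principal ultrafilter $\cc U$ on $I$. In the category of
$p$-profinite spaces, let $\widehat Z$ be the cofiltered limit over
$J\in\cc U$ of the $p$-profinite completions of $\bigsqcup_{d\in J}Z_d$.
Then $H^j(\widehat Z;\bb Z/p^r)$ is the ultraproduct of the groups
$H^j(Z_d;\bb Z/p^r)$. For $d>j$ each of these is the finite group
$A^j/p^r$. Hence $H^*(\widehat Z;\bb Z/p^r)=A/p^r$ as rings, compatibly
in $r$.

There are only finitely many ways for the Steenrod operations to act on
$(A/p)^{\leq e}$. So the action given by $\widehat Z$ is the one given
by $Z_d$ for $\cc U$-almost all $d$.

The space $\widehat Z$ is connected, $H^1\widehat Z=0$, and
$H^*\widehat Z$ has finite type. The homotopy limit of such a
$p$-profinite space is a simply connected $p$-complete space $Z$ with
the same cohomology with coefficients in each $\bb Z/p^r$
\cite[\S\S3.3--3.4]{Lu}. Passing to the limit over $r$ gives
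$H^*(Z;\Zp)=A$.
\end{proof}

\begin{prop}\label{key}
Let $a>p$. There are no simply connected $p$-complete spaces $B$ and
$Z$, realizing $P$ and $A_a$ respectively, such that the quotient map
$P/p\to A_a/p$ commutes with the Steenrod operations.
\end{prop}

Note that no map between $Z$ and $B$ is assumed to exist.

\begin{proof}[Reducing Theorem~\ref{nonreal} to Proposition~\ref{key}]
Suppose the theorem is false. By Lemma~\ref{compact}, for infinitely
many $a$ the algebra $A_a$ is realized by a simply connected
$p$-complete space $Z_a$. This space realizes $P$ up to degree $2na-1$.
A second application of the lemma gives a simply connected $p$-complete
space $B$ realizing $P$, and an $a>p$ for which $B$ and $Z_a$ define
the same Steenrod operations in degrees at most $2np$. By instability,
every non-zero value of a reduced power or square on
$x,c_1,\dots,c_n$ lies in these degrees. By the Cartan formula,
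$P/p\to A_a/p$ commutes with all operations. This contradicts
Proposition~\ref{key}.
\end{proof}

{\it In Sections~\ref{weyl}--\ref{end} we assume that $B$ and $Z$ as in
Proposition~\ref{key} exist, and derive a contradiction.}

\section{Preliminaries on the Weyl group}\label{weyl}

The next lemma explains the choice of $n$. In its statement linear
forms have degree $1$.

\begin{lem}\label{lattice}
Let a finite group $\Sigma$ act faithfully on a finite free
$\Zp$-module $\Lambda$. Suppose that $\Sym(\Lambda[1/p])^\Sigma$ is a
polynomial algebra on generators of degrees $1,1,2,3,\dots,n$. Let
$x\in\Lambda^\Sigma$ be non-zero modulo $p$. Then $\Sigma\cong S_n$,
and $\Lambda$ has a basis $x,t_1,\dots,t_n$ such that $\Sigma$ permutes
the $t_i$ in the standard way.
\end{lem}

\begin{proof}
Embed $\bb Q_p$ in $\bb C$. By Shephard--Todd~\cite{ST}, $\Sigma$ is a
product of irreducible complex reflection groups whose degrees together
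are $2,\dots,n$. Consider the factor having $n$ as a degree. It is not
exceptional, since no exceptional group has a prime degree larger
than~$5$.

Suppose it is $G(r,e,s)$ with $r,s\geq2$ and $e\mid r$. Its degrees are
$r,2r,\dots,(s-1)r$ and $sr/e$. If $n=sr/e$, then $s=n$ and $(s-1)r>n$,
which is impossible. So $r=n$, and this forces $s=2$ and $e=n$. Thus
the factor is either dihedral of order $2n$, cyclic of order $n$, or a
symmetric group.

In the first two cases, taking traces on $\Lambda$ shows that
$\zeta+\zeta^{-1}\in\bb Q_p$ for a primitive $n$-th root of unity
$\zeta$. Then $p\equiv\pm1\pmod n$, contrary to $n>p+1$. So the factor
is $S_n$, which accounts for all the degrees $2,\dots,n$. Hence
$\Sigma=S_n$, and $\Lambda[1/p]$ is the sum of two trivial
representations and the standard representation of dimension $n-1$.

An $n$-cycle has order prime to $p$ and no non-zero fixed vector in the
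standard representation. Averaging over its powers gives a
$\Sigma$-stable decomposition $\Lambda=\Lambda^\Sigma\oplus\Lambda_1$,
where $\Lambda_1$ is a lattice in the standard representation. As
$p\nmid n$, this representation is irreducible modulo $p$. So all its
stable lattices are homothetic, and $\Zp\oplus\Lambda_1$ is the
permutation module $\Zp^n$. Finally, $x$ is part of a basis of
$\Lambda^\Sigma\cong\Zp^2$.
\end{proof}

Since $H^*B$ is polynomial, the Eilenberg--Moore spectral sequence
shows that $H^*\Omega B$ is finite dimensional. Take $T$, $L$ and
$\Sigma$ as in Theorem~\ref{torus}, and set $S=H^*BT=\Sym(L/p)$.

\begin{cor}\label{steenrod}
The map $P/p\to S$ is injective with image $S^\Sigma$, and $S$ is free
of rank $n!=|\Sigma|$ over $P/p$. There is an isomorphism of unstable
algebras
$$H^*Z\cong S^\Sigma/(x^m).$$
The group $\Sigma$ acts faithfully on the kernel $V$ of $x$ in
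$T[p]=\Hom(L,\Fp)$.
\end{cor}

\begin{proof}
The map $P/p\to S$ is a finite graded map between polynomial rings in
$n+1$ variables. So it is injective and $S$ is free over $P/p$. A
comparison of Poincar\'e series shows that the rank is $n!$. In
particular $x\in L$ is non-zero modulo $p$, so Lemma~\ref{lattice}
applies to $L$. It shows that $\Sigma=S_n$ and that $V$ is the
permutation module $\Fp^n$. Thus $\Sigma$ acts faithfully on $V$ and
on $S$.

It follows that $P/p\subset S^\Sigma$ is a finite extension of domains
with the same fraction field. It is an equality because $P/p$ is
normal. The description of $H^*Z$ now follows from the hypothesis of
Proposition~\ref{key}.
\end{proof}

\section{Construction of a fibration}

The restriction $S^\Sigma\to H^*BV$ kills $x$. So it defines a
$\Sigma$-invariant map of unstable algebras $\varphi:H^*Z\to H^*BV$.

\begin{lem}\label{ZV}
The space $Z_V=\Map(BV,Z)_\varphi$ is simply connected and
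$p$-complete. The group $\Sigma$ acts on it, and evaluation at the base
point $Z_V\to Z$ is $\Sigma$-invariant. One has
$$H^*(Z_V;\Zp)=\Zp[x,t_1,\dots,t_n]/(g^a),\qquad \deg t_i=2,$$
with $\Sigma\cong S_n$ permuting the $t_i$. Here $c_1,\dots,c_n$, and
hence $g$, are regarded as invariant polynomials in $x,t_1,\dots,t_n$,
and
\begin{equation}\label{finite}
\dim_{\Fp}\Fp[x,t_1,\dots,t_n]/(x,c_1,\dots,c_n)=n!.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{Tformula} and exactness,
$$T_V(S^\Sigma)=\Bigl(\prod_{\Hom(V,T)}S\Bigr)^\Sigma.$$
The inclusion $\iota:V\to T$ has trivial stabilizer in $\Sigma$. So the
factor corresponding to its orbit is $S$, and the natural map from
$S^\Sigma$ to this factor is the inclusion. Since
$\iota\sigma=\sigma\iota$, the action of $\Sigma$ on $V$ induces on
this factor the original action on $S$, up to replacing $\sigma$ by
$\sigma^{-1}$.

We have $H^*Z=S^\Sigma\otimes_{\Fp[x]}\Fp[x]/(x^m)$. The functor $T_V$
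preserves this pushout and does not change $\Fp[x]/(x^m)$. Hence
$T_VH^*Z$ has finite type and
$$T_\varphi H^*Z=S/(x^m).$$
By Theorem~\ref{lannes}, $Z_V$ is simply connected and $p$-complete
with $H^*Z_V=S/(x^m)$. The group $\Sigma$ acts on the pointed space
$BV$ and fixes $\varphi$. This gives the action on $Z_V$, which is
faithful on $H^2Z_V$.

Set $\Lambda=H^2(Z_V;\Zp)$. By Nakayama's lemma, the map
$\Sym(\Lambda)\to H^*(Z_V;\Zp)$ is surjective, and it is bijective in
degrees below $2m$. So the pull-backs of $x,c_1,\dots,c_n$ from $Z$
define a map $P\to\Sym(\Lambda)^\Sigma$. Modulo $p$, the map
$P\to\Sym(\Lambda)$ is the inclusion $S^\Sigma\subset S$. Therefore
$\Sym(\Lambda)$ is free of rank $n!$ over $P$. As in
Corollary~\ref{steenrod}, normality gives
$P[1/p]=\Sym(\Lambda[1/p])^\Sigma$. Lemma~\ref{lattice} now provides
the basis $x,t_1,\dots,t_n$, and~\eqref{finite} follows.

Finally, the map $\Sym(\Lambda)/(g^a)\to H^*(Z_V;\Zp)$ is bijective
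modulo $p$ and has torsion free target. So it is bijective.
\end{proof}

\begin{constr}\label{fibration}
Let $C\subset\Sigma$ be generated by the $p$-cycle $w=(1\,2\dots p)$,
and put $E=(Z_V)_{hC}$. Evaluation induces a map $E\to Z$. We have
$\pi_1E=C$ and $\pi_2E=\Lambda^*=\Hom(\Lambda,\Zp)$. Since $\Lambda^*$
is a permutation module, $H^3(C;\Lambda^*)=0$. So the second Postnikov
section of $E$ is $K(\Lambda^*,2)_{hC}$. The equivariant projection
$(t_1,\dots,t_n):\Lambda^*\to\Zp^n$ then gives a map
$$q:E\to K(\Zp^n,2)_{hC}.$$

Its homotopy fibre $F$ is also the homotopy fibre of
$(t_1,\dots,t_n):Z_V\to K(\Zp^n,2)$. The latter map is onto on $\pi_2$,
so $F$ is simply connected and $p$-complete. As
$H^*Z_V=\Fp[x,t_1,\dots,t_n]/(x^m)$ is free over $\Fp[t_1,\dots,t_n]$,
the Eilenberg--Moore spectral sequence gives $H^*F=\Fp[y]/(y^m)$, where
$y=x|_F$. Hence $H^*(F;\Zp)=\Zp[y]/(y^m)$.

Let $D=(\bb Q_p/\Zp)^n$ and $\Gamma=D\rtimes C$, regarded as discrete
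groups. The Bockstein map $BD\to K(\Zp^n,2)$ is $C$-equivariant, so it
induces $B\Gamma\to K(\Zp^n,2)_{hC}$. Pulling back $q$, we get a
fibration over $B\Gamma$ with fibre $F$. After replacing $F$ by a
weakly equivalent space, we regard this fibration as an action of
$\Gamma$ on $F$.
\end{constr}

\begin{lem}\label{LH}
Let $\pi\subset\Gamma$ be a finite subgroup, and let
$x\in H^2(F_{h\pi};\Zp)$ be the pull-back of $x$ along
$F_{h\pi}\to E\to Z$.
\begin{itemize}
\item[(a)] $H^*(F_{h\pi};\Zp)$ is free over $H^*(B\pi;\Zp)$ with basis
$1,x,\dots,x^{m-1}$.
\item[(b)] $H^*F_{h\pi}=H^*B\pi\otimes\Fp[x]/(x^m)$ as unstable
algebras.
\item[(c)] If $\pi\subset D$, then $g^a=0$ in $H^*(F_{h\pi};\Zp)$. Here
$t_i$ stands for the class in $H^2(B\pi;\Zp)$ of the $i$-th coordinate
character.
\end{itemize}
\end{lem}

\begin{proof}
The Leray--Hirsch theorem gives (a) and its analogue modulo $p$. The
relation $x^m=0$ holds in $H^*Z$. So $\Fp[x]/(x^m)$ maps to
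$H^*F_{h\pi}$ as an unstable algebra, and (b) follows. If
$\pi\subset D$, then $F_{h\pi}\to E$ lifts to a map $F_{h\pi}\to Z_V$
over $B\pi\to K(\Zp^n,2)$. So (c) follows from Lemma~\ref{ZV}.
\end{proof}

\section{Subgroups acting trivially}\label{trivial}

\begin{defs}
A finite subgroup $\pi\subset\Gamma$ {\it acts trivially\/} if
$F^{h\pi}\to F$ is a weak equivalence.
\end{defs}

If $\pi$ acts trivially, then evaluation
$B\pi\times F^{h\pi}\to F_{h\pi}$ is an equivalence on fibres, so
$F_{h\pi}\to B\pi$ is a trivial fibration. The converse holds by
Theorem~\ref{miller}, since $\pi$ is a $p$-group. It follows that the
property passes to subgroups. It also passes to conjugates.

\begin{lem}\label{orderp}
Every subgroup $\pi\subset\Gamma$ of order $p$ acts trivially.
\end{lem}

\begin{proof}
The space $F_{h\pi}$ is $p$-complete by the fibre
lemma~\cite[II.5.1]{BoK}. By Lemma~\ref{LH}(b) and~\eqref{Tformula},
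$$T_\pi H^*F_{h\pi}=T_\pi H^*B\pi\otimes\Fp[x]/(x^m)=\prod_{\End(\pi)}H^*F_{h\pi}.$$
By Theorem~\ref{lannes}(i) and (iii), exactly one component $\cc M$ of
$\Map(B\pi,F_{h\pi})$ lies over the identity component
$\Map(B\pi,B\pi)_{\mathrm{id}}$, and evaluation $\cc M\to F_{h\pi}$ is
a weak equivalence. Evaluation
$\Map(B\pi,B\pi)_{\mathrm{id}}\to B\pi$ is also a weak equivalence.
Hence so is the induced map of fibres, which is $F^{h\pi}\to F$.
\end{proof}

\begin{lem}\label{join}
Suppose $\pi_1$ and $\pi_2$ act trivially and $\pi_2$ normalizes
$\pi_1$. Then $\pi_1\pi_2$ acts trivially.
\end{lem}

\begin{proof}
The group $\pi_0=\pi_1\cap\pi_2$ acts trivially. So the restriction
$F^{h\pi_1}\to F^{h\pi_0}$ is a weak equivalence. It is equivariant for
the group $\pi_2/\pi_0=\pi_1\pi_2/\pi_1$. Taking homotopy fixed points
of this group shows that $F^{h(\pi_1\pi_2)}\to F^{h\pi_2}$ is a weak
equivalence. So is $F^{h\pi_2}\to F$, and the lemma follows.
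\end{proof}

\begin{cor}\label{generated}
Let $\pi\subset\Gamma$ be finite. Then the subgroup of $\pi$ generated
by its elements of order $p$ acts trivially.
\end{cor}

\begin{proof}
Let $K$ be maximal among the subgroups of $\pi$ acting trivially, and
let $K'$ be its normalizer in $\pi$. By Lemma~\ref{join}, every
subgroup of $K'$ acting trivially lies in $K$. Suppose $K'\ne\pi$.
Since $\pi$ is a $p$-group, some $h\in\pi\smallsetminus K'$ normalizes
$K'$. Then $hKh^{-1}\subset K'$ acts trivially, so $hKh^{-1}=K$. This
contradicts $h\notin K'$. Thus $K'=\pi$, and $K$ contains every element
of order $p$ by Lemma~\ref{orderp}.
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{end}

For $r\geq1$ consider the group
$$D_r=\{(d_1,\dots,d_p,0,\dots,0)\in D[p^r]: d_1+\dots+d_p=0\}=(1-w)D[p^r].$$
For $\delta\in D[p^r]$, the element $(1-w)\delta$ is the product of
$\delta w\delta^{-1}$ and $w^{-1}$ in $D[p^r]\rtimes C$. Both factors
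have order $p$. So {\it $D_r$ acts trivially for every $r$}, by
Corollary~\ref{generated}.

Set
$$R=\Zp[t_1,\dots,t_n]/(t_1+\dots+t_p,\ t_{p+1},\dots,t_n).$$
This is a polynomial ring in $p-1$ variables. Since
$D_r\cong(\bb Z/p^r)^{p-1}$, the K\"unneth theorem shows that for $j>0$
the map $R^{2j}\to H^{2j}(BD_r;\Zp)$ has kernel $p^rR^{2j}$. It is
surjective for $j=1$. Let $\bar g$ and $\bar c_i$ be the images of $g$
and $c_i$ in $R[x]$. As $g\equiv x^n$ modulo $p$, the coefficient $u$
of $x^n$ in $\bar g$ lies in $1+p\Zp$.

\begin{lem}\label{pure}
One has $\bar g=ux^n$.
\end{lem}

\begin{proof}
Under the equivalence $F_{hD_r}\simeq BD_r\times F$ we have
$x=y+\gamma_r$ for some $\gamma_r\in R^2$. Hence $(x-\gamma_r)^m=0$ in
$H^*(F_{hD_r};\Zp)$. By Lemma~\ref{LH}(c), the polynomial
$$\bar g^a-u^a(x-\gamma_r)^m\in R[x]$$
maps to zero in this ring. Its degree in $x$ is less than $m$. By
Lemma~\ref{LH}(a), it is divisible by $p^r$.

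The module $R^2$ is compact, so a subsequence of the $\gamma_r$
converges to some $\gamma$. We obtain $\bar g^a=u^a(x-\gamma)^m$. The
polynomial $\bar g$ is $w$-invariant, hence so is $\gamma$. But
$R^2=\Zp^p/\Zp(1,\dots,1)$ has no non-zero $w$-invariant element. So
$\gamma=0$, and unique factorization gives $\bar g=ux^n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Substitute $x=pz$ in the equality of Lemma~\ref{pure} and divide by
$p^n$. By the definition of $g$ we get
$$z^n+\sum_{i=1}^n\bar c_i(pz)\,z^{n-i}=uz^n\quad\text{in }R[z].$$
Reducing modulo $p$ shows that $\bar c_i(0)\in pR$ for all $i$.
Therefore $R/p$ is a quotient of
$\Fp[x,t_1,\dots,t_n]/(x,c_1,\dots,c_n)$. This ring is finite
dimensional by~\eqref{finite}, whereas $R/p$ is a polynomial ring in
$p-1\geq1$ variables. This contradiction proves Proposition~\ref{key},
and with it Theorem~\ref{nonreal}.
\end{proof}

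\section{Cohomology of a lifting}

It remains to prove Theorem~\ref{lifting}. Let $\cc Y$ be a lifting of
$Y$ over $O$. Enlarging $O$ and $k$, we may assume that $O$ is complete
with algebraically closed residue field $k$. Let $K$ be the fraction
field of $O$, and let $\mathbf C$ be a completed algebraic closure
of $K$.

Put $\Ainf=W(\cc O_{\mathbf C}^\flat)$ and $\mu=[\varepsilon]-1$, where
$\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$. Write $\phi$ for
Frobenius. The ring $\Ainf$ is local with residue field $k$. The
element $\mu$ is a uniformizer of $B^+_{\dR}$, and the map
$\Ainf\to W(k)$ sends $\phi(\mu)/\mu$ to $p$.

\begin{thm}[{Bhatt--Morrow--Scholze~\cite[\S\S4.3, 13, 14]{BMS}}]\label{bms}
There is a perfect complex $R\Gamma$ of $\Ainf$-modules, with a
multiplication and a Frobenius, which has the following properties.
\begin{itemize}
\item[(i)] There are isomorphisms
$$R\Gamma\otimes^LW(k)\cong R\Gamma_{\crys}(Y),\qquad
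R\Gamma\otimes^LW(\mathbf C^\flat)\cong
R\Gamma_{\et}(\cc Y_{\mathbf C},\Zp)\otimes^LW(\mathbf C^\flat),$$
compatible with products and with Frobenius.
\item[(ii)] Each $M^j=H^j(R\Gamma)$ is a Breuil--Kisin--Fargues module.
Put $U^j=H^j_{\et}(\cc Y_{\mathbf C},\Zp)$. The filtered de Rham
comparison isomorphism identifies the lattice
$M^j\otimes B^+_{\dR}\subset U^j\otimes B_{\dR}$ with
$H^j_{\dR}(\cc Y_K)\otimes_KB^+_{\dR}$.
\end{itemize}
Moreover, the functor
$M\mapsto\bigl((M\otimes W(\mathbf C^\flat))^{\phi=1},\,M\otimes B^+_{\dR}\bigr)$
is fully faithful on finite free Breuil--Kisin--Fargues modules
(Fargues).
\end{thm}

\begin{proof}[Proof of Theorem~\ref{lifting}]
By hypothesis, $H^j_{\crys}(Y)$ is torsion free for $j\leq d+2$, and it
is zero for odd $j$ in this range. So $H^j(R\Gamma\otimes^Lk)=0$ for
odd $j\leq d+1$. A minimal free model of $R\Gamma$ therefore vanishes
in these degrees. It follows that for $j\leq d$ the module $M^j$ is
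finite free, commutes with base change, and is zero when $j$ is odd. By
Theorem~\ref{bms}(i), for $j\leq d$ the module $U^j$ is also free, and
is zero when $j$ is odd.

By Nakayama's lemma, the $\Ainf$-algebra $M^{\leq d}$ is generated by
lifts of $x,c_1,\dots,c_n$. So $U^2$ has rank $2$, and in each degree
$2<j\leq d$ the space of indecomposables of $U^*[1/p]$ has dimension at
most $1$.

Descend $\cc Y_K$ to a finitely generated field, and embed that field
in $\bb C$. We get a smooth proper complex variety $Y'$ with the same
Hodge numbers as $\cc Y_K$ and with $H^*(Y'(\bb C);\Zp)\cong U^*$ as
rings.

{\it We claim that $H^{2i}(Y'(\bb C);\bb Q)$ has Hodge type $(i,i)$ for
$2i\leq d$.} The variety $Y'$ has positive dimension, so it contains a
divisor with non-zero class. As $b_2=2$ and $h^{2,0}=h^{0,2}$, the
claim holds for $i=1$. For $i>1$ the decomposable part has type $(i,i)$
by induction. The quotient by it is a rational Hodge structure of
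weight $2i$ and dimension at most $1$, so it has type $(i,i)$ too. This
proves the claim.

Thus for $2i\leq d$ the Hodge filtration of $H^{2i}_{\dR}(\cc Y_K)$
jumps only at $i$. Taking $\mathrm{Fil}^0$ in the de Rham comparison
and using Theorem~\ref{bms}(ii), we find
$$M^{2i}\otimes B^+_{\dR}=U^{2i}\otimes\mu^iB^+_{\dR}.$$
The Breuil--Kisin--Fargues module $U^{2i}\otimes\mu^i\Ainf$ gives the
same pair as $M^{2i}$. By full faithfulness,
$$M^{2i}=U^{2i}\otimes\mu^i\Ainf\quad\text{inside }U^{2i}\otimes W(\mathbf C^\flat).$$

The maps $U^{2i}\to M^{2i}$, $v\mapsto\mu^iv$, are multiplicative. So
they define an isomorphism of graded algebras
$U^{\leq d}\otimes\Ainf\cong M^{\leq d}$, under which Frobenius acts on
$U^{2i}\otimes1$ by $(\phi(\mu)/\mu)^i$. Base change to $W(k)$ gives
$$U^{\leq d}\otimes W(k)\cong H^*_{\crys}(Y)^{\leq d}\cong A_a^{\leq d}\otimes W(k),$$
with Frobenius acting by $p^i$ on both $U^{2i}\otimes1$ and
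$A_a^{2i}\otimes1$. In degree $2i$ take the elements on which Frobenius
acts by $p^i$. This yields a ring isomorphism
$U^{\leq d}\cong A_a^{\leq d}$. Hence $Y'(\bb C)$ realizes $A_a$ up to
degree $d$.
\end{proof}

\end{document}
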